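\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1]{\par\noindent{\em #1:\ }}{~\rule{2mm}{2mm}\par\bigskip}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Lat}{{\bf L}}
\newcommand{\Ex}{{\bf E}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Widths of the Steps\\[2mm] between the Hall Conductance Plateaus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
We consider noninteracting electrons in the plane, in a magnetic field of strength $B$ and an Anderson-type potential whose couplings have median zero. Koma proved that the fraction of a Landau band lying on the Hall plateaus tends to one as $B\to\infty$. The narrowest energy window outside which localization was known had width of order $B^{-1}$, up to a logarithm. We prove that this window, and the range of filling factors not on a plateau, are $O(B^{-1-k/2}\log^2B)$ for impurity bumps of class $C^k$. For bumps satisfying a cone condition they are $O(\exp[-cB^\gamma])$, and every $\gamma<1/3$ is allowed for radially decreasing bumps. Energies are measured in units of the disorder strength, which may be taken almost up to the value at which the Landau bands can touch.

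\bigskip\hrule\bigskip
\noindent
{\bf KEY WORDS:} Quantum Hall effect; random Landau Hamiltonian; plateau transition; Anderson localization; Combes--Thomas estimate.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In the standard picture of the integer quantum Hall effect, disorder localizes the states of a Landau band at all energies but one \cite{Tr,CC}. As a function of the filling factor, the Hall conductance should then be a staircase with vertical steps. We ask how wide the steps can be, that is, how much of a Landau band can fail to lie on a plateau.

We recall first what is known about the conductance. Its quantization in a localization regime goes back to the index theorems of \cite{BES,ASS,AG}. Germinet, Klein and Schenker \cite{GKS1,GKS2} proved constancy and quantization for continuous Landau Hamiltonians. They deduced that each Landau band contains a delocalized energy.

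Localization in a strong field $B$ was obtained from percolation by Combes and Hislop \cite{CH} and by Wang \cite{Wang}. The best results that we know for iid couplings and extended bumps leave out a window of order $B^{-1}$ around each Landau level, up to a logarithm. For $C^2$ bumps on the square lattice, Germinet and Klein \cite[Theorem~4.1]{GK2} proved localization at distance $C B^{-1}\log B$ from the level; see also \cite[Corollary~2.3]{GKS1}. For point impurities one can reach the level itself \cite{DMP}, but the level then stays macroscopically degenerate.

A bound on the energy window does not by itself count the localized states. Koma \cite{Koma} counted them for overlapping bumps on the triangular lattice. He proved that the plateaus have positive width in the filling factor. Without a background potential, he showed that the localized fraction of a band tends to one as $B\to\infty$, with no stated rate.

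The scale $B^{-1}$ is the energy range in which an electron tunnels through a nondegenerate saddle of a smooth potential. In this paper we show that it is no barrier for the models of \cite{CH,GK2,Koma}. Under the smoothness assumed there, the window is $O(B^{-2}\log^2B)$. It is smaller than every power of $B^{-1}$ for all smooth bumps. It is stretched exponentially small for a class that contains all radially decreasing bumps and the indicator function of the lattice cell. In Koma's model the same bounds hold for the steps in the filling factor.

The reason is the following. Percolation provides circuits along which the potential, measured from the energy, has one sign. On some stretches it is as small as the distance $\eps$ from the Landau level, and on others it is of order one. The usual Combes--Thomas argument \cite{CT,BCH} sees only the smallest value. We run the argument in the norm weighted by the potential itself. An exponential weight acts on a Landau level as a complex translation, and we bound such translations in the weighted norm. Under the cone condition, the resulting decay rate is $\sqrt B$ divided by a power of $\log(B/\eps)$.

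These weighted bounds are the new ingredient. They are related to Luecking's theorem on dominating sets \cite{Lu} and to the unweighted magnetic Bernstein inequalities of Pfeiffer and T\"aufer \cite{PT}. Decay estimates for Toeplitz operators with rough symbols are studied in \cite{De}. The percolation circuits are taken from \cite{CH,Wang,Koma}, and the multi-scale step is a short variant of the standard one \cite{vDK}.

We do not prove that the steps have width zero at a fixed $B$. That would contain the problem of showing that a network of Chalker--Coddington type has a single critical point. The recent preprint \cite{OAI} on the planar Anderson model uses the symmetry of the scattering matrix, which a magnetic field destroys.

Section~\ref{model} contains the model and the theorems. The weighted bounds are proved in Section~\ref{translations}, and they are turned into decay of a resolvent in Section~\ref{decay}. Sections~\ref{percolation}--\ref{MSA} lead from there to localization. The plateaus are treated in Section~\ref{widths}, and the Wegner estimate in Appendix~\ref{Wegner}.

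%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and the main results}
\label{model}

Let $\Pi=-i\nabla-{\bf A}$ with ${\bf A}(x)=\frac B2(x_2,-x_1)$. The operator $H_B=\Pi^2$ on $L^2(\R^2)$ has the Landau levels $B_n=(2n-1)B$, $n=1,2,\ldots$. We study
\begin{equation}
H_\omega=H_B+V_0+\lambda\sum_{j\in\Lat}\omega_ju_j,\qquad u_j(x)=u(x-j),
\end{equation}
where $V_0$ is a bounded real function and $\Lat$ is a lattice.

The couplings $\omega_j\in[-1,1]$ are iid with a bounded density $g$. We assume that, for some $c_g>0$ and $q\ge1$,
\begin{equation}
\min\{\Prob(\omega_0\le t),\ \Prob(\omega_0\ge-t)\}\ge\tfrac12+c_gt^q\qquad(0\le t\le\tfrac12).
\label{median}
\end{equation}
This holds, for example, if the median is zero, $g$ is continuous and $g(0)>0$. It is a quantitative form of the condition on $g$ in \cite{Koma}.

The bump $u\ge0$ is a Borel function with $\sum_ju_j\le1$ almost everywhere. It vanishes for $|x|>r_u$, where $r_u<r_*$ and $r_*$ depends on the lattice. There are two cases.

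\begin{itemize}
\item[(T)] Koma's model. Here $\Lat$ is the triangular lattice with unit spacing and $r_*=\sqrt3/2$. We have $u\ge u_0>0$ on the closed hexagonal cell around the origin. The boundary of ${\rm supp}\,u$ is a null set, as required in \cite{AENSS}.
\item[(S)] The model of \cite{CH,GK2}. Here $\Lat=\Z^2$, $r_*=1/\sqrt2$, $V_0=0$, and $u\ge u_0>0$ near the origin.
\end{itemize}

We fix $\eta\in(0,1)$ and allow all disorder strengths with
\begin{equation}
\lambda\ge B^{-1},\qquad \lambda+\|V_0\|_\infty\le(1-\eta)B.
\label{strength}
\end{equation}
The spectrum then lies in the disjoint bands $|E-B_n|\le\lambda+\|V_0\|_\infty$. Any fixed $\lambda>0$ and $V_0$ satisfy (\ref{strength}) for large $B$.

\begin{definition}
\label{cone}
Let $0<\theta<\pi$. The bump $u$ satisfies the {\em cone condition with angle $\theta$} if there are a constant $C_u$, a finite Borel partition $\{S_i\}$ of $\R^2$, and closed circular sectors $\Gamma_i$ with vertex $0$, opening $\theta$ and radius $r_0>0$, such that
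\[
u(x)\le C_u\,u(x+y)\qquad\mbox{for }x\in S_i,\ y\in\Gamma_i.
\]
\end{definition}

The width of the window is $\lambda\delta_B$, where we may take either of
\begin{equation}
\delta_B=\left\{\begin{array}{ll}
C_0\,B^{-1-k/2}\log^2B&\mbox{if }u\in C^k(\R^2),\ k=0,1,2,\ldots,\\[2mm]
\exp[-c_0B^{\gamma}],\quad\gamma=\dfrac{\pi}{5\pi-2\theta},&\mbox{under the cone condition.}
\end{array}\right.
\label{deltaB}
\end{equation}
For $k=0$ we only ask that $u$ be bounded. We put
\begin{equation}
I_n^\pm=\{E:\ \lambda\delta_B+2\|V_0\|_\infty\le\pm(E-B_n)\le B\}.
\end{equation}

The index $n$ is fixed throughout. Unless stated otherwise, constants depend only on $n,\eta,u,g$ and on $k$ or $\theta$. In particular they do not depend on $B,\lambda,V_0,E$ or $\omega$.

Let $P_E=1_{(-\infty,E]}(H_\omega)$, and let $\chi_x$ be the indicator function of the unit square centered at $x$. We call an energy {\em localized} if it has an open neighborhood $J$ such that
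\begin{equation}
\Ex\sup_{|f|\le1}\|\chi_x(f1_J)(H_\omega)\chi_y\|+\Ex\sup_{E\in J}\|\chi_xP_E\chi_y\|\le C_Je^{-c_J|x-y|}
\label{localized}
\end{equation}
for all $x,y$. Here $C_J$ and $c_J>0$ may depend on all the parameters. This bound implies dynamical localization and pure point spectrum in $J$ \cite{AENSS}.

\begin{theorem}
\label{main1}
In case {\rm(T)} there are positive constants $B_0$ and $C_0$ (or $c_0$) with the following property. For all $B\ge B_0$ and all $\lambda,V_0$ satisfying (\ref{strength}), every energy in $I_n^-\cup I_n^+$ is localized.
\end{theorem}

Suppose now that $V_0$ is periodic under a sublattice of $\Lat$ of finite index, and let ${\cal T}$ be the expected trace per unit area. The filling factor and the Hall conductance, in units of $e^2/h$, are
\begin{equation}
\nu(E)=\frac{2\pi}{B}\,{\cal T}(P_E),\qquad
\sigma_H(E)=-2\pi i\,{\cal T}\bigl(P_E[[P_E,x_1],[P_E,x_2]]\bigr).
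\end{equation}

\begin{theorem}
\label{main2}
In the setting of Theorem~\ref{main1}, let $V_0$ be periodic. Then $\nu$ is continuous and maps $[B_n-B,B_n+B]$ onto $[n-1,n]$. We have
\[
\sigma_H=n-1\ \mbox{ on }I_n^-,\qquad\sigma_H=n\ \mbox{ on }I_n^+.
\]
The filling factors in $[n-1,n]$ outside $\nu(I_n^-)\cup\nu(I_n^+)$ form an interval of length at most
\begin{equation}
C\left(\delta_B+\|V_0\|_\infty/\lambda\right).
\label{stepwidth}
\end{equation}
At least one energy between $B_n-B$ and $B_n+B$ is not localized.
\end{theorem}

\begin{theorem}
\label{main3}
In case {\rm(S)} there are positive constants $B_0$ and $C_0$ (or $c_0$) with the following property. For all $B\ge B_0$ and all $\lambda$ satisfying (\ref{strength}), the set $I_n^-\cup I_n^+$ lies in the region of dynamical localization of \cite{GKS1}. Moreover $\sigma_H=n-1$ on $I_n^-$ and $\sigma_H=n$ on $I_n^+$.
\end{theorem}

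\noindent
{\bf Remark:} 1. Let $V_0=0$. By Theorem~\ref{main2}, the plateaus cover the fraction $1-O(\delta_B)$ of the band. The bumps in the first main theorem of \cite{Koma} are $C^2$, and for them $\delta_B=O(B^{-2}\log^2B)$. For $C^\infty$ bumps the fraction is $1-O(B^{-N})$ for every $N$. If $V_0\ne0$ is small, (\ref{stepwidth}) gives plateaus of positive width with no smoothness assumption.
\smallskip

\noindent
2. Theorem~\ref{main3} with $k=2$ replaces the window $B^{-1}\log B$ of \cite{GK2,GKS1} by $B^{-2}\log^2B$ in the same model. We claim no bound on the filling factor in case (S), where the bumps do not cover the plane.
\smallskip

\noindent
3. A radial nonincreasing bump satisfies the cone condition for every $\theta<\pi$: use short sectors pointing toward the origin. So every $\gamma<1/3$ is allowed. The indicator function of the hexagonal cell has $\theta=2\pi/3$ and $\gamma=3/11$. Every bump with convex superlevel sets satisfies the condition for some $\theta$, so that $\gamma>1/5$. Indeed, $u\ge u_0u(x)$ on the convex hull of $x$ and a disc on which $u\ge u_0$.
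\smallskip

\noindent
4. If $\sum_ju_j$ is constant, as for the hexagonal cell, then a nonzero median only shifts the energy.
\smallskip

\noindent
5. The exponent $1/3$ appears to be the limit of the percolation picture. In units with $B=1$, the compression of $\eps+1_{\{x_2>0\}}$ to the lowest level is multiplication by $\eps+\frac12{\rm erfc}(p)$, where $p$ is the momentum along the edge. This function has zeros at distance of order $(\log1/\eps)^{-1/2}$ from the real axis. Tunneling along a sharp edge should therefore compete with percolation when $\log(1/\eps)$ is of order $B^{1/3}$. This is a heuristic, and it is not used below.
\smallskip

\noindent
6. We take the Kubo--St\v{r}eda formula as the definition of $\sigma_H$. Koma also treats its derivation from linear response, an additional vector potential, overlapping bands, and the conductance for nonperiodic $V_0$. We do not consider these.

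%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex translations in a Landau level}
\label{translations}

In this section lengths are measured in units of $B^{-1/2}$, so that the field equals one. Then $b=(\Pi_1-i\Pi_2)/\sqrt2$ satisfies $[b,b^*]=1$ and $\Pi^2=2b^*b+1$. Let ${\cal H}=\ker(b^*b-n+1)$ be the $n$-th level, and let $Q$ be the orthogonal projection onto it.

For $\zeta\in\C^2$ put $z=\zeta_1-i\zeta_2$ and $w=\zeta_1+i\zeta_2$. For $f\in{\cal H}$ define
\begin{equation}
T_\zeta f=e^{i\zeta\cdot\Pi}f=e^{-zw/4}\,U(z,w)f,\qquad U(z,w)=e^{izb^*/\sqrt2}\,e^{iwb/\sqrt2}.
\label{defT}
\end{equation}
Since $b^nf=0$, the vector $U(z,w)f$ is a polynomial of degree less than $n$ in $w$. Summing the series in $b^*$ gives
\begin{equation}
\|U(z,w)f\|\le C(1+|w|)^{n-1}e^{|z|^2}\|f\|.
\label{growth}
\end{equation}
Thus $T_\zeta Q$ is an entire function with values in the bounded operators. The vector $\zeta$ is real exactly when $w=\bar z$. In that case $T_\zeta$ is unitary on $L^2(\R^2)$, and
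\begin{equation}
(T_\zeta f)(x)=e^{-i\zeta\cdot{\bf A}(x)}f(x+\zeta).
\label{realT}
\end{equation}
For a weight $W\ge0$ we write $\|f\|_W=\|W^{1/2}f\|$.

\begin{definition}
A bounded weight $W$ with $\inf W>0$ is {\em $K$-regular}, where $K\ge1$, if
\[
\|T_\zeta f-f\|_W\le K|\zeta|\,\|f\|_W\qquad\mbox{for }f\in{\cal H},\ \zeta\in\C^2,\ |\zeta|\le1/K.
\]
\end{definition}

We use two elementary facts.
\begin{itemize}
\item[(a)] Suppose that $\|T_\zeta f\|_W\le A\|f\|_W$ for $f\in{\cal H}$ and $|\zeta|\le r\le1$. Then $W$ is $(A+1)/r$-regular, by the Schwarz lemma.
\item[(b)] Suppose that $W$ is $K$-regular and that $\sup(W'/W)\le A\inf(W'/W)$. Then $W'$ is $\sqrt A\,K$-regular.
\end{itemize}
The weights that we need are
\begin{equation}
W(x)=\eps+\sum_jw_j\,u_j(B^{-1/2}x),\qquad0\le w_j\le1,\quad0<\eps\le2.
\label{weight}
\end{equation}
The next two lemmas are uniform in the numbers $w_j$.

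\begin{lemma}
\label{smooth}
If $u\in C^k$, then the weight (\ref{weight}) is $K$-regular with
\[
K=C\left(1+B^{-k/2}/\eps\right)^{1/2}.
\]
\end{lemma}

\begin{proof}{Proof}
A constant weight is $C$-regular by (\ref{growth}) and (a). So the case $k=0$ follows from (b).

Let $k\ge1$ and $W_1=W+B^{-k/2}$. By (b) it is enough to show that $W_1$ is $C$-regular. Write $D(x,r)$ for the disc of center $x$ and radius $r$, and put $\overline W(x)=\sup_{D(x,1)}W_1$.

The derivatives of $W_1$ of order $k$ are bounded by $CB^{-k/2}\le C\inf W_1$. Hence, on $D(x,4)$, the function $W_1$ is within $C\inf W_1$ in the $C^1$ norm of its Taylor polynomial of degree $k-1$ at $x$. All norms on these polynomials are equivalent, so
\[
W_1+|\nabla W_1|\le C\,\overline W(x)\quad\mbox{on }D(x,4).
\]
This has two consequences. First, $\overline W(x)$ and $\overline W(x')$ are comparable for $|x-x'|\le3$. Second, $W_1\ge\overline W(x)/2$ on some disc $D_x\subset D(x,2)$ whose radius is a fixed constant.

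We claim that for every $t>0$ there is $C_t$ such that
\begin{equation}
\int_{D(x,1)}|f|^2\le C_t\int_{D_x}|f|^2+t\int_{D(x,3)}|f|^2\qquad(f\in{\cal H}).
\label{UC}
\end{equation}
The magnetic translations commute with $\Pi$, so we may take $x=0$. If the claim failed, there would be solutions of $\Pi^2f=(2n-1)f$ with norm one on $D(0,1)$, bounded in $L^2(D(0,3))$, whose norms on some discs in $D(0,2)$ of the fixed radius tend to zero. A subsequence converges locally uniformly in $D(0,3)$. The limit is a nonzero solution that vanishes on a disc. This is impossible, since solutions are real analytic.

Multiply (\ref{UC}) by $\overline W(x)$ and use $\overline W(x)\int_{D_x}|f|^2\le2\int_{D(x,2)}W_1|f|^2$. Integration over $x$ gives
\[
c\|f\|_{\overline W}^2\le8\pi C_t\|f\|_{W_1}^2+Ct\|f\|_{\overline W}^2.
\]
Taking $t$ small, we get $\|f\|_{\overline W}\le C\|f\|_{W_1}$.

By analytic elliptic regularity, a solution on $D(0,1)$ extends holomorphically to a fixed complex ball $|\zeta|\le r$, where it is bounded by $C$ times its $L^2(D(0,1))$ norm. By (\ref{realT}), this extension is $\zeta\mapsto(T_\zeta f)(0)$. Magnetic translation gives
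\[
|(T_\zeta f)(x)|^2\le C\int_{D(x,1)}|f|^2\qquad(x\in\R^2,\ |\zeta|\le r).
\]
Therefore $\|T_\zeta f\|_{W_1}\le C\|f\|_{\overline W}\le C\|f\|_{W_1}$ for $|\zeta|\le r$, and (a) applies.
\end{proof}

\begin{lemma}
\label{conelemma}
Let $u$ satisfy the cone condition with angle $\theta$. If $B$ is large and $\eps\ge e^{-\sqrt B}$, then the weight (\ref{weight}) is $K$-regular with
\[
K=C\,[\log(B/\eps)]^{3/2-\theta/\pi}.
\]
\end{lemma}

\begin{proof}{Proof}
Put
\[
\rho=[\log(B/\eps)]^{1/2},\qquad\alpha=\frac{\pi}{2\pi-\theta}\in(\tfrac12,1),\qquad r=\rho^{1-2/\alpha}.
\]
Then $r=[\log(B/\eps)]^{-3/2+\theta/\pi}$ and $(r/\rho)^\alpha=\rho^{-2}$. For large $B$, the number $\rho$ is large, $r\le1$, and $3\rho\le r_0\sqrt B$.

Let $f\in{\cal H}$ with $\|f\|_W=1$. By (a), it is enough to show that $\|T_\zeta f\|_W\le C$ for $|\zeta|\le r/2$.

Write $W=\eps+\sum_iW_i$, where $W_i$ is the sum in (\ref{weight}) with $u$ replaced by $u1_{S_i}$. The constant term is harmless, because $\eps\|T_\zeta f\|^2\le C\eps\|f\|^2\le C$. Fix $i$ and a unit vector $\varphi\in L^2(\R^2)$, and consider the entire function
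\[
F(z,w)=\langle\varphi,W_i^{1/2}U(z,w)f\rangle.
\]
By (\ref{defT}), it suffices to prove that $|F(z,w)|\le C$ for $|z|,|w|\le r$.

{\em A bound on a large ball.} Since $\|f\|\le\eps^{-1/2}\le e^{\rho^2/2}$, the estimate (\ref{growth}) gives
\begin{equation}
\log|F(z,w)|\le C\rho^2\qquad(|z|\le2\rho,\ |w|\le r).
\label{crude}
\end{equation}

{\em A bound on a sector.} For real $\zeta\in\sqrt B\,\Gamma_i$ we have $W_i(x)\le C_uW(x+\zeta)$. By (\ref{realT}), this gives $\|T_\zeta f\|_{W_i}^2\le C_u$. Hence there is an infinite closed sector $\Gamma\subset\C$, with vertex $0$ and opening $\theta$, such that $\Phi(z)=F(z,\bar z)$ satisfies
\[
|\Phi(z)|\le Ce^{|z|^2/4}\qquad(z\in\Gamma,\ |z|\le3\rho).
\]
Let $z_0$ be the point on the axis of $\Gamma$ with $|z_0|=r/\sin(\theta/2)$. For $z\in z_0+\Gamma$, the disc $D(z,r)$ lies in $\Gamma$.

Since $F$ has degree less than $n$ in $w$, we have $\bar\partial^n\Phi=0$. This equation is elliptic and homogeneous, so interior estimates and scaling give
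\[
|(\partial_w^lF)(z,\bar z)|=|\bar\partial^l\Phi(z)|\le Cr^{-l}\sup_{D(z,r)}|\Phi|\qquad(l<n).
\]
Expand $F(z,\cdot)$ about $\bar z$. For $|w|\le r$ and $z\in z_0+\Gamma$ with $s=|z-z_0|\le\rho$, we obtain
\begin{equation}
\log|F(z,w)|\le C+n\log(1+s/r)+s^2.
\label{onsector}
\end{equation}
This proves the claim when $|z|\le r$ and $z\in z_0+\Gamma$.

{\em The remaining points.} Let $|z|\le r$ and $z\in\Omega=D(z_0,\rho)\setminus(z_0+\Gamma)$. The domain $\Omega$ is a sector of opening $\pi/\alpha$, and $|z-z_0|\le Cr$. Map $\Omega$ to a half-disc by $\xi\mapsto(\xi-z_0)^\alpha$. This shows that the harmonic measure at $z$ of $\{\xi\in\partial\Omega:|\xi-z_0|\ge s\}$ is at most $C(r/s)^\alpha$ for $r\le s\le\rho$.

The function $\log|F(\cdot,w)|$ is subharmonic. We use (\ref{onsector}) on the two straight sides of $\Omega$ and (\ref{crude}) on the arc:
\begin{align*}
\log|F(z,w)|&\le C+C\int_r^\rho\Bigl(\frac1s+s\Bigr)\Bigl(\frac rs\Bigr)^\alpha ds+C\rho^2\Bigl(\frac r\rho\Bigr)^\alpha\\
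&\le C+C\rho^2\Bigl(\frac r\rho\Bigr)^\alpha\le C.
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay of the resolvent for a potential of one sign}
\label{decay}

In the next estimate, the decay rate depends on the weight only through $K$. The small quantity $\inf W$ appears only in the prefactor.

\begin{pro}
\label{CT}
Let $\inf W>0$ and $\sup W\le2(1-\eta)B$, and let $W(B^{-1/2}\,\cdot)$ be $K$-regular. Then $H_B-B_n\pm W$ is invertible. For all Borel sets $S,S'$,
\[
\left\|1_S(H_B-B_n\pm W)^{-1}1_{S'}\right\|\le\frac{C}{\inf W}\exp\left[-c\,\frac{\sqrt B}{K}\,\dist(S,S')\right].
\]
\end{pro}

\begin{proof}{Proof}
By scaling we may take $B=1$. Put $m=\inf W\le2$ and $\zeta^\perp=(-\zeta_2,\zeta_1)$. On the domain of $\Pi^2$, define the entire family of closed operators
\[
h(\zeta)=(\Pi+\zeta^\perp)^2-(2n-1),\qquad\zeta\in\C^2.
\]
It satisfies $h(\zeta)^*=h(\bar\zeta)$. For real $\zeta$,
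\begin{equation}
h(\zeta)=T_\zeta h(0)T_\zeta^*=e^{-i\zeta^\perp\cdot x}h(0)e^{i\zeta^\perp\cdot x}.
\label{conj}
\end{equation}

The operator $h(0)$ has kernel ${\cal H}$, and its other spectrum is at distance at least $2$ from zero. So the reduced resolvent
\[
G(\zeta)=\frac1{2\pi i}\oint_{|t|=1}(h(\zeta)-t)^{-1}\frac{dt}{t}
\]
is analytic for small $|\zeta|$, and $\|G(\zeta)\|\le\frac12+C|\zeta|$.

Put $J=T_\zeta Q$ and $J'=T_{\bar\zeta}Q$. For $\psi$ in the domain of $\Pi^2$,
\begin{equation}
\psi=JJ'^*\psi+G(\zeta)h(\zeta)\psi,\qquad J'^*h(\zeta)\psi=0.
\label{identities}
\end{equation}
For real $\zeta$ these identities follow from (\ref{conj}). They extend to small complex $\zeta$, because all the terms are analytic.

Let $|\zeta|\le c/K$, with $c$ so small that the following hold. We have $\|G(\zeta)\|\le1$. The operator $M=W^{1/2}G(\zeta)W^{1/2}$ has norm at most $1-\eta/2$. Finally, by $K$-regularity,
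\begin{equation}
\|Jf-f\|_W\le\frac\eta{32}\|f\|_W,\qquad\|J'f-f\|_W\le\frac\eta{32}\|f\|_W\qquad(f\in{\cal H}).
\label{close}
\end{equation}

Suppose that $(h(\zeta)\pm W)\psi=\xi$. Put $\phi=W^{1/2}\psi$ and $f=J'^*\psi\in{\cal H}$. Then (\ref{identities}) gives
\begin{equation}
(1\pm M)\phi=W^{1/2}Jf+W^{1/2}G(\zeta)\xi,\qquad\langle J'f,W\psi\rangle=\pm\langle J'f,\xi\rangle.
\label{system}
\end{equation}
The first equation and (\ref{close}) yield
\[
\|f\|_W\le2\|Jf\|_W\le4(\|\phi\|+\|\xi\|).
\]
Now take the inner product of the first equation with $\phi$. Replace $Jf$ by $J'f$ at the cost given by (\ref{close}), and use the second equation:
\begin{align*}
\frac\eta2\|\phi\|^2&\le|\langle J'f,\xi\rangle|+\frac\eta{16}\|f\|_W\|\phi\|+2\|\xi\|\,\|\phi\|\\
&\le\frac\eta4\|\phi\|^2+Cm^{-1/2}\|\xi\|\,(\|\phi\|+\|\xi\|).
\end{align*}
In the last step we used $\|J'f\|\le m^{-1/2}\|J'f\|_W\le2m^{-1/2}\|f\|_W$. It follows that $\|\phi\|\le Cm^{-1/2}\|\xi\|$, and so $\|\psi\|\le Cm^{-1}\|\xi\|$.

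The same bound holds for the adjoint $h(\bar\zeta)\pm W$. Hence $h(\zeta)\pm W$ is invertible for $|\zeta|\le\mu:=c/K$. Its inverse is analytic in $\zeta$ and has norm at most $C/m$.

Let $\Delta,\Delta'$ be squares of side $1/\mu$ with centers $y,y'$. By the second equality in (\ref{conj}) and analytic continuation,
\[
1_\Delta(h(\zeta)\pm W)^{-1}1_{\Delta'}=1_\Delta e^{-i\zeta^\perp\cdot x}(h(0)\pm W)^{-1}e^{i\zeta^\perp\cdot x}1_{\Delta'}.
\]
Choose $\zeta$ imaginary, with $-i\zeta^\perp$ of length $\mu$ in the direction of $y-y'$. We obtain
\[
\|1_\Delta(h(0)\pm W)^{-1}1_{\Delta'}\|\le Cm^{-1}e^{-\mu|y-y'|}.
\]
Tile the plane by such squares. The Schur test then gives the claim, with the rate $\mu/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Percolation and the comparison Hamiltonian}
\label{percolation}

Let $E\in I_n^-\cup I_n^+$ and $\eps=|E-B_n|/\lambda$. If $\lambda\eps>\lambda+\|V_0\|_\infty$, then $E$ lies in a spectral gap, and (\ref{localized}) follows from the usual Combes--Thomas estimate. We therefore assume from now on that
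\begin{equation}
\delta_B\le\eps\le2,\qquad\|V_0\|_\infty\le\lambda\eps/2,\qquad\lambda\eps\le(1-\eta)B.
\label{epsrange}
\end{equation}

We take $E<B_n$. For $E>B_n$, one reverses the signs of $\omega_j$ and $V_0$ in the definitions of an open site and of $W$, and uses the lower sign in Proposition~\ref{CT}.

Call the site $j$ {\em open} if $\omega_j\ge-\eps/4$. By (\ref{median}), this has probability $p\ge\frac12+c\eps^q$. The comparison Hamiltonian is
\[
\tilde H=H_B+V_0+\lambda\sum_{j\ {\rm open}}\omega_ju_j.
\]
Write $\tilde H-E=H_B-B_n+W$, and put $\omega_j^+=\max\{\omega_j,0\}$. By (\ref{strength}) and (\ref{epsrange}),
\[
\frac\lambda4\Bigl(\eps+\sum_j\omega_j^+u_j\Bigr)\le W\le\frac{3\lambda}2\Bigl(\eps+\sum_j\omega_j^+u_j\Bigr),\qquad W\le2(1-\eta)B.
\]
By fact (b), Lemma~\ref{smooth} or Lemma~\ref{conelemma} applies to $W$, with a larger constant. Since $\inf W\ge\eps/(4B)$, Proposition~\ref{CT} shows that $\tilde R=(\tilde H-E)^{-1}$ satisfies, for every $\omega$,
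\begin{equation}
\|1_S\tilde R\,1_{S'}\|\le\frac{CB}\eps\exp\left[-c\,\frac{\sqrt B}K\,\dist(S,S')\right].
\label{Rtilde}
\end{equation}

The definition (\ref{deltaB}) of $\delta_B$ is dictated by the following condition. Given any $c_1>0$, we can choose $C_0$ large (or $c_0$ small), and then $B_0$ large, so that
\begin{equation}
K\log(B/\eps)\le c_1\sqrt B\qquad\mbox{for }\delta_B\le\eps\le2,\ B\ge B_0.
\label{key}
\end{equation}
Indeed, for $u\in C^k$ the left side is at most $C(\log B+\sqrt{B/C_0})$. Under the cone condition it is at most $C(2c_0B^\gamma)^{5/2-\theta/\pi}$, and $\gamma(5/2-\theta/\pi)=1/2$.

Next we describe the circuits. In case (T), an {\em open circuit} is a simple closed polygon made of lattice edges, all of whose vertices are open \cite{Koma}. In case (S), the sites of $\Z^2$ are the midpoints of the bonds of a square lattice of spacing $\sqrt2$, rotated by $\pi/4$. An open circuit is then a simple closed polygon made of bonds with open midpoints \cite{CH}.

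In both cases, a site that is not on the circuit is at distance at least $r_*$ from it. Hence
\begin{equation}
H_\omega=\tilde H\quad\mbox{within distance $r_*-r_u$ of an open circuit}.
\label{ribbon}
\end{equation}

Both percolation models have threshold $1/2$, and their correlation lengths are bounded by a power of $(p-\frac12)^{-1}$. We use this in the following form \cite{Ke1,Ke2,No}. There are constants $C,c,q_0$, independent of $p>1/2$, such that a closed path (a closed dual path in case (S)) from a given point reaches distance $\ell$ with probability at most
\[
C\exp[-c(p-\tfrac12)^{q_0}\ell].
\]

Let $\Lambda_L(x)$ be the square of side $L$ centered at $x$, and put
\[
L_*=(B/\eps)^{m_0},\qquad m_0=5+2qq_0.
\]

\begin{lemma}
\label{circuit}
Let $B$ be large, $L\ge L_*$ and $x\in\R^2$. With probability at least $1-L^{-17}$, the annulus $\Lambda_{1.8L}(x)\setminus\Lambda_{1.2L}(x)$ contains an open circuit surrounding $\Lambda_{1.2L}(x)$.
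\end{lemma}

\begin{proof}{Proof}
If there is no such circuit, a closed path or dual path crosses the annulus. We have $\eps^{qq_0}L\ge L^{1/2}$. So this event has probability at most $CL^2\exp[-cL^{1/2}]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Initial decay estimate for the resolvent}
\label{initial}

Our finite-volume Hamiltonians act on the whole plane:
\[
H^{x,L}=H_B+V_0+\lambda\sum_{j\in\Lambda_{3L}(x)}\omega_ju_j,\qquad R^{x,L}=(H^{x,L}-E)^{-1}.
\]
Let $\chi_{x,L}$ and $\beta_{x,L}$ be the indicator functions of $\Lambda_L(x)$ and of the belt $\Lambda_{5L/2}(x)\setminus\Lambda_{2L}(x)$. Define
\[
X_{x,L}=\|\beta_{x,L}R^{x,L}\chi_{x,L}\|,\qquad a(L)=\sup_x\Ex\,X_{x,L}^{1/4}.
\]

By Lemma~\ref{Wegnerlemma}(i), $R^{x,L}$ exists almost surely. For $\tau\ge4/(\lambda\eps)$, the same lemma gives
\[
\Prob(\|R^{x,L}\|>\tau)\le CB^2\eps^{-4}L^2/\tau.
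\]
For large $B$, both $CB^2\eps^{-4}$ and $4/(\lambda\eps)$ are at most $L_*$. Integrating the tail, we get
\begin{equation}
\Ex\left[\|R^{x,L}\|^{1/4};\ \|R^{x,L}\|>\tau\right]\le\tfrac43L^3\tau^{-3/4}\qquad(\tau\ge L\ge L_*).
\label{tail}
\end{equation}

We also need the Caccioppoli inequality. Let $d=(r_*-r_u)/10$, and let $\phi$ be a smooth cutoff whose first and second derivatives are bounded by a constant. Suppose that $(H_B+V-E)\psi=0$ on a set $S$ containing the $d$-neighborhood of ${\rm supp}\,\nabla\phi$, where $|V|\le B$. Then
\begin{equation}
\|[H_B,\phi]\psi\|\le\kappa\|1_S\psi\|,\qquad\kappa=C\sqrt B.
\label{Cacc}
\end{equation}
This follows from $[H_B,\phi]=-\Delta\phi-2i\nabla\phi\cdot\Pi$ and the identity
\[
\|\Pi(\vartheta\psi)\|^2=\langle\vartheta\psi,(E-V)\vartheta\psi\rangle+\|\,|\nabla\vartheta|\psi\|^2,
\]
applied to a cutoff $\vartheta$ supported in $S$. For large $B$ we have $\kappa^2\le L_*$.

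\begin{pro}
\label{start}
If $c_1$ in (\ref{key}) is small and $B$ is large, then $a(L)\le L^{-10}$ for $L_*\le L\le8L_*$.
\end{pro}

\begin{proof}{Proof}
We drop the indices $x,L$. Suppose that the circuit of Lemma~\ref{circuit} exists, and let $N_t$ be its $t$-neighborhood. By mollifying indicator functions, we obtain two cutoffs with uniformly bounded derivatives:
\begin{itemize}
\item $\phi$ agrees, outside $N_d$, with the indicator function of the interior of the circuit;
\item $\phi'$ equals one on $N_{5d}$ and vanishes outside $N_{7d}$.
\end{itemize}

Since $\phi\chi=\chi$ and $\beta\phi=0$, we have $\beta R\chi=-\beta R[H_B,\phi]R\chi$. By (\ref{ribbon}),
\[
R\phi'=\phi'\tilde R-R[H_B,\phi']\tilde R.
\]
Moreover $\beta\phi'=0$ and $[H_B,\phi]=\phi'[H_B,\phi]$. Therefore
\[
\beta R\chi=\beta R\,[H_B,\phi']\,\tilde R\,[H_B,\phi]\,R\chi.
\]
Apply (\ref{Cacc}) to both commutators, and then use (\ref{Rtilde}):
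\[
X\le\kappa^2\|R\|^2\,\|1_{N_{8d}\setminus N_{4d}}\tilde R\,1_{N_d}\|\le L^2\|R\|^2e^{-c\sqrt B/K}.
\]
We have $\log L\le(m_0+1)\log(B/\eps)$. So (\ref{key}) with a small $c_1$ gives $e^{-c\sqrt B/K}\le L^{-90}$.

Take $\tau=L^{20}$, and split $\Ex X^{1/4}$ into three parts.
\begin{itemize}
\item If $\|R\|\le\tau$ and the circuit exists, then $X^{1/4}\le L^{-12}$.
\item The event that $\|R\|\le\tau$ and there is no circuit contributes at most $L^5L^{-17}$.
\item The event $\|R\|>\tau$ contributes at most $\frac43L^{-12}$, by (\ref{tail}).
\end{itemize}
The sum is less than $L^{-10}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multi-scale analysis and localization}
\label{MSA}

Let $\phi_{y,L}$ be a cutoff which equals one on $\Lambda_{2.2L}(y)$ and vanishes outside $\Lambda_{2.3L}(y)$. Let $H'$ be a self-adjoint magnetic Schr\"odinger operator, on the plane or on a box, which coincides with $H_\omega$ on $\Lambda_{5L/2}(y)$. Suppose that $R'=(H'-E)^{-1}$ exists. The geometric resolvent equation reads
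\begin{equation}
R'\chi_{y,L}=\phi_{y,L}R^{y,L}\chi_{y,L}-R'Y_y,\qquad Y_y=[H_B,\phi_{y,L}]R^{y,L}\chi_{y,L}.
\label{GRE}
\end{equation}
The range of $Y_y$ consists of functions supported in the belt, and $\|Y_y\|\le\kappa X_{y,L}$ by (\ref{Cacc}).

\begin{pro}
\label{allscales}
For large $B$ and every $s$, we have $L^sa(L)\to0$ as $L\to\infty$.
\end{pro}

\begin{proof}{Proof}
Let $L\ge L_*$ and $R'=R^{x,8L}$. Tile $\Lambda_{8L}(x)$ by $64$ squares $\Lambda_L(y)$. Tile the belt $\Lambda_{20L}(x)\setminus\Lambda_{16L}(x)$ by $144$ squares $\Lambda_L(y')$.

The squares $\Lambda_{3L}(y)$ and $\Lambda_{3L}(y')$ are disjoint and lie in $\Lambda_{24L}(x)$. In particular $X_{y,L}$ and $X_{y',L}$ are independent. Use (\ref{GRE}) at $y$ and its adjoint at $y'$. This gives $\chi_{y',L}R'\chi_{y,L}=Y_{y'}^*R'Y_y$, and hence
\[
X_{x,8L}\le\kappa^2\|R'\|\sum_{y,y'}X_{y,L}X_{y',L}.
\]
We use this bound when $\|R'\|\le\tau$, and the bound $X_{x,8L}\le\|R'\|$ otherwise. By (\ref{tail}),
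\[
a(8L)\le CL^{1/4}\tau^{1/4}a(L)^2+CL^3\tau^{-3/4}\qquad(\tau\ge8L).
\]
Suppose that $a(L)\le L^{-s}$ with $s\ge10$. The choice $\tau=L^{2s}$ then gives
\begin{equation}
a(8L)\le CL^{3-3s/2}.
\label{recursion}
\end{equation}

For $s=10$ the right side is at most $(8L)^{-10}$, because $L_*$ is large. With Proposition~\ref{start}, induction shows that $a(L)\le L^{-10}$ for all $L\ge L_*$.

For $s\ge10$ we have $3s/2-3\ge s+2$. So if $a(L)\le L^{-s}$ for all large $L$, then (\ref{recursion}) gives $a(L)\le L^{-s-1}$ for all large $L$.
\end{proof}

In the rest of this section $B,\lambda,V_0$ and $E$ are fixed, and constants may depend on them. Let $H'$ be a realization of $H_\omega$ on $\Lambda_{3L}(y)$, and let $\partial_L$ be the indicator function of a boundary layer of fixed width. For large $L$, (\ref{GRE}) gives
\begin{equation}
Z_{y,L}:=\|\partial_LR'\chi_{y,L}\|\le\|R'\|\min\{1,\kappa X_{y,L}\}.
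\label{transfer}
\end{equation}

\begin{proof}{Proof of Theorem~\ref{main1}}
We use the criterion of Aizenman, Elgart, Naboko, Schenker and Stolz \cite[Theorems~1.1--1.3 and the consequences listed after Theorem~1.1]{AENSS}. It applies to magnetic Hamiltonians with a bounded background potential, independent bounded couplings with a bounded density, and bumps which cover the plane and whose supports have null boundary. It therefore applies in case (T).

Take Dirichlet boundary conditions for $H'$. The criterion says that, for a suitable fixed width of the layer, there is a finite constant $M_E$ with the following property. If
\begin{equation}
M_E\,L^2\sup_{y\in\Lat}\ \limsup_{t\downarrow0}\Ex\|\chi_{y,L}(H'-E-it)^{-1}\partial_L\|^{1/4}<1
\label{criterion}
\end{equation}
for one large $L$, then (\ref{localized}) holds in a neighborhood of $E$. In \cite{AENSS} a square of fixed size stands in place of $\chi_{y,L}$, which only makes the norm smaller.

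By Lemma~\ref{Wegnerlemma}(ii), $\Prob(\|R'\|>\tau)\le CL^2/\tau$ for large $\tau$. So $\|R'\|^{1/4}$ is integrable, and dominated convergence lets us put $t=0$ in (\ref{criterion}). By (\ref{transfer}), with $\tau=L^8$,
\[
\Ex Z_{y,L}^{1/4}\le(\kappa\tau)^{1/4}a(L)+CL^2\tau^{-3/4}=O(L^{-4})
\]
uniformly in $y$. Hence (\ref{criterion}) holds for large $L$.
\end{proof}

\begin{proof}{Proof of Theorem~\ref{main3}}
Take for $H'$ the finite-volume operators of \cite[Section~4]{GKS1}, with $3L$ running through the scales allowed there. They agree with $H_\omega$ outside a boundary layer of fixed width. They satisfy a Wegner estimate and the other hypotheses of the bootstrap multiscale analysis \cite{GK1}.

By that analysis \cite[Theorem~3.4]{GK1}, the energy $E$ is in the region of dynamical localization if
\[
\Prob(Z_{0,L}\le L^{-s})\to1\quad(L\to\infty)\qquad\mbox{for every }s.
\]
The Wegner estimate bounds $\|R'\|$ by a fixed power of $L$ with probability tending to one. So this condition follows from (\ref{transfer}), Proposition~\ref{allscales} and Markov's inequality.

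The Hall conductance is constant on intervals of dynamical localization, and it equals $n$ in the gap above the $n$-th band \cite{GKS1}, \cite[Theorem~2.4]{GKS2}. Since $I_n^\pm$ contains $B_n\pm B$, the stated values follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Widths of the steps}
\label{widths}

\begin{proof}{Proof of Theorem~\ref{main2}}
The integrated density of states is the limit of the normalized Dirichlet eigenvalue counts \cite{HLMW}. So Lemma~\ref{Wegnerlemma}(ii) gives
\begin{equation}
0\le\nu(E')-\nu(E)\le C\,\frac{E'-E}\lambda\qquad(E\le E'\le B_{n+1}).
\label{Lipschitz}
\end{equation}
As $n$ is arbitrary in that lemma, $\nu$ is continuous everywhere.

The energies $B_n\pm B$ stay in spectral gaps when the whole potential is scaled down to zero. The filling factor and the Hall conductance do not change along such a deformation \cite{ASS,GKS1,GKS2}. They therefore have their values for $H_B$:
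\begin{equation}
\nu(B_n-B)=\sigma_H(B_n-B)=n-1,\qquad\nu(B_n+B)=\sigma_H(B_n+B)=n.
\label{gapvalues}
\end{equation}
The energies in $[B_n-B,B_n+B]$ outside $I_n^-\cup I_n^+$ form an interval of length at most $2\lambda\delta_B+4\|V_0\|_\infty$. Thus (\ref{stepwidth}) follows from (\ref{Lipschitz}) and (\ref{gapvalues}).

For the conductance we use \cite[Theorems~2.1 and 2.2]{GKS2}. These concern a bounded $\Z^2$-ergodic potential whose integrated density of states is continuous. They state that $\sigma_H$ is defined, integer and constant on any interval on which
\begin{equation}
\sum_{x\in\Z^2}|x|\left(\Ex\|\chi_xP_E\chi_0\|_2^2\right)^{1/4}
\label{GKScond}
\end{equation}
is locally bounded. Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

To put our model in this form, let $\Lat'\subset\Lat$ be the period lattice of $V_0$. Shift the whole potential by an independent vector, uniformly distributed in a cell of $\Lat'$. Rotate the axes so that $\Z^2$ is dense modulo $\Lat'$; all but countably many angles will do. The potential is now $\Z^2$-ergodic, because $\Z^2$ acts ergodically on $\R^2/\Lat'$ and the shifts of the iid couplings are mixing. The functions $\nu$ and $\sigma_H$ are unchanged, and (\ref{localized}) still holds.

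The trace norm $\|\chi_xP_E\chi_0\|_1\le\|\chi_xP_E\|_2\|P_E\chi_0\|_2$ is bounded uniformly in $x$ and $\omega$, and locally uniformly in $E$. Since
\[
\|\chi_xP_E\chi_0\|_2^2\le\|\chi_xP_E\chi_0\|_1\,\|\chi_xP_E\chi_0\|,
\]
the bound (\ref{localized}) shows that (\ref{GKScond}) is bounded near every localized energy.

By Theorem~\ref{main1}, $\sigma_H$ is thus constant on $I_n^-$ and on $I_n^+$, with the values given by (\ref{gapvalues}). If every energy in $[B_n-B,B_n+B]$ were localized, $\sigma_H$ would be constant on that whole interval. This contradicts (\ref{gapvalues}), as in \cite{GKS1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Wegner estimate}
\label{Wegner}

We need the dependence of the Wegner estimate on $B$, $\lambda$ and $\eps$. The proof follows the method of Combes and Hislop \cite{CH0}.

\begin{lemma}
\label{Wegnerlemma}
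Assume (\ref{strength}), $B\ge1$ and $L\ge1$. Let $I$ be an interval.
\begin{itemize}
\item[(i)] Let $E$ and $\eps=|E-B_n|/\lambda$ satisfy (\ref{epsrange}), and let $I\subset[E-\lambda\eps/4,E+\lambda\eps/4]$. Then
\[
\Ex\,\Tr1_I(H^{x,L})\le C\eps^{-4}B\lambda^{-1}|I|L^2.
\]
\item[(ii)] In case {\rm(T)}, let $H'$ be the Dirichlet restriction of $H_\omega$ to a square of side $L$, and let $I\subset(-\infty,B_{n+1}]$. Then
\[
\Ex\,\Tr1_I(H')\le CB\lambda^{-1}|I|L^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}{Proof}
Write $H'$ for the operator in either case. Sums over $j$ run over the at most $CL^2$ bumps that occur in $H'$. We show first that every normalized eigenfunction $\psi$ with eigenvalue in $I$ satisfies
\begin{equation}
\sum_j\|u_j^{1/2}\psi\|^2\ge m,
\label{mass}
\end{equation}
with $m=\eps^2/16$ in (i) and $m=u_0$ in (ii).

In (ii), this holds because the bumps cover the plane. In (i), the interval $I$ is at distance at least $\lambda\eps/4$ from the spectrum of $H_B+V_0$, by (\ref{epsrange}). The random potential is relatively compact, so the spectrum of $H'$ in $I$ is discrete. The eigenvalue equation gives $\eps/4\le\|\sum_j\omega_ju_j\psi\|$. Since $(\sum_j\omega_ju_j)^2\le\sum_ju_j$, we obtain (\ref{mass}).

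In both cases $\|\Pi\psi\|^2\le CB$; in (ii) we extend $\psi$ by zero. Tile the plane by squares $\Delta$ with side $\ell=c\sqrt{m/B}$ and centers $x_\Delta$. Put $e_\Delta(x)=1_\Delta(x)e^{i{\bf A}(x_\Delta)\cdot x}$, and let $\hat\psi$ be the orthogonal projection of $\psi$ onto the span of the functions $e_\Delta$. On $\Delta$ we have $|{\bf A}-{\bf A}(x_\Delta)|\le B\ell$. So the Poincar\'e inequality gives, for small $c$,
\[
\|\psi-\hat\psi\|^2\le C\ell^2\left(\|\Pi\psi\|^2+B^2\ell^2\right)\le m/2.
\]

Let $F_j$ be the orthogonal projection onto the span of the functions $u_j^{1/2}e_\Delta$, restricted to the square in (ii). It is nonrandom, and its rank is at most $C\ell^{-2}$. Since $\sum_ju_j\le1$,
\[
\sum_j\|(1-F_j)u_j^{1/2}\psi\|^2\le\sum_j\|u_j^{1/2}(\psi-\hat\psi)\|^2\le m/2.
\]
With (\ref{mass}), this gives $\sum_j\|F_ju_j^{1/2}\psi\|^2\ge m/2$. Summing over the eigenfunctions, we find
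\[
\Tr1_I(H')\le\frac2m\sum_j\Tr\left(F_j\,u_j^{1/2}1_I(H')u_j^{1/2}\right).
\]
The spectral averaging bound \cite{KS,CH0}, also proved in \cite[Appendix~B]{Koma}, states that
\[
\left\|\int u_j^{1/2}1_I(H')u_j^{1/2}\,g(\omega_j)\,d\omega_j\right\|\le\|g\|_\infty|I|/\lambda.
\]
Hence $\Ex\,\Tr1_I(H')\le Cm^{-2}B\lambda^{-1}|I|L^2$, which proves both parts.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
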